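# A short proof of Pleijel's theorem on non-collapsed RCD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Ponti, Farinelli and Violo proved Pleijel's nodal domain theorem on non-collapsed RCD spaces, for Dirichlet eigenfunctions on bounded open sets and Neumann eigenfunctions on uniform domains. We give a short proof that uses no sets of finite perimeter, no coarea formula, no extension theorem and no boundary regularity of eigenfunctions. It also covers a larger class of Neumann domains and proves the half of Weyl's law that is needed.

## 1. Introduction

Let $(X,d,m)$ be an $\mathrm{RCD}(K,N)$ space with $m=\mathcal H^N$ and $N\ge2$. Let $\Omega\subset X$ be nonempty, bounded and open. Write $\|\cdot\|$ for $L^2$ norms and $\mathcal E(f)=\int|\nabla f|^2\,dm$.

Put $V=W_0^{1,2}(\Omega)$ in the Dirichlet case and $V=W^{1,2}(\Omega)$ in the Neumann case. An eigenfunction with eigenvalue $\lambda$ is a nonzero $u\in V$ such that
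$$\int_\Omega\nabla u\cdot\nabla f\,dm=\lambda\int_\Omega uf\,dm\qquad\text{for all }f\in V.$$
Its nodal domains are the components of $\{x\in\Omega:u(x)\ne0\}$. List the eigenvalues with multiplicity as $\lambda_1\le\lambda_2\le\cdots$. Let $M(k)$ be the supremum of the number of nodal domains over all eigenfunctions with eigenvalue $\lambda_k$.

In the Neumann case we assume a twisted cone condition.

> **(C)** There are $c,\ell\in(0,1]$ such that every $x\in\Omega$ is the starting point of a 1-Lipschitz curve $\alpha:[0,\ell]\to X$ with $B_{ct}(\alpha(t))\subset\Omega$ for $0<t\le\ell$.

*Every uniform domain satisfies (C).* Given $x\in\Omega$, choose $y\in\Omega$ with $d(x,y)\ge\frac13\operatorname{diam}\Omega$. Uniformity gives a unit-speed curve $\alpha$ in $\Omega$ from $x$ to $y$ with $d(\alpha(t),\partial\Omega)\ge ct$ on its first half, where $c$ depends only on $\Omega$. Balls in $X$ are connected, so (C) holds with $\ell=\min(1,\frac16\operatorname{diam}\Omega)$.

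Condition (C) also holds for John domains that are not uniform, such as a slit disc.

Let $\omega_N$ be the volume of the unit ball $\mathbb B\subset\mathbb R^N$, and let $j^2$ be its first Dirichlet eigenvalue. Thus $j=j_{(N-2)/2}$ is the first positive zero of the Bessel function $J_{(N-2)/2}$.

**Theorem.** *In the Dirichlet case, and in the Neumann case under* (C), *the spectrum is discrete and*
$$\limsup_{k\to\infty}\frac{M(k)}k\le\gamma_N:=\frac{(2\pi)^N}{\omega_N^2\,j^N}.$$

The numerical inequality $\gamma_N<1$ is [BM, Lemme 9]. Hence $M(k)<k$ for all large $k$.

The theorem contains [DFV, Theorem 1.1]. The Bessel index $(N-2)/N$ in the arXiv version of that paper is a misprint for $(N-2)/2$. Since $j_\nu$ increases with $\nu$, our bound also implies the bound on the upper limit as printed there.

### Previous results

The Dirichlet theorem is due to Pleijel [P] in the plane and to Bérard and Meyer [BM] on manifolds. The Neumann theorem is due to Polterovich [Po] for piecewise analytic planar domains and to Léna [L] for $C^{1,1}$ domains. Frank and Helffer [FH1, FH2] treat Dirichlet problems for sub-Riemannian and degenerate operators by cutoff methods.

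To my knowledge, the only earlier proof for RCD spaces, or for uniform domains, is that of De Ponti, Farinelli and Violo [DFV]. The later Robin theorem on Lipschitz domains [GHLS] relies on their Faber–Krahn inequalities.

### What is new

The proof in [DFV] builds an almost Euclidean Faber–Krahn inequality for small sets that mostly avoid a bad region. We bypass that inequality. We cut the eigenfunction on each nodal domain into finitely many pieces and keep only the piece with the least Rayleigh quotient. That piece lies either in one almost Euclidean ball or in a fixed set of small measure.

| In [DFV] | Here |
|---|---|
| Local isoperimetry, the coarea formula and a metric Pólya–Szegő theorem | A direct argument from Brunn–Minkowski (Lemma 1) |
| Sobolev extension, a Poincaré inequality on $\overline\Omega$, and transfer of spectra and nodal domains to $\overline\Omega$ | One chain of balls (Lemma 2) and an interior truncation (Lemma 3) |
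| Gluing of isoperimetric inequalities, then a level-set splitting (Sections 4 and 5 there) | One pigeonhole step (Section 5) |
| Weyl's law, quoted from [AHT, ZZ] | The required half, deduced from Lemma 1 (Section 6) |

If Weyl's law is quoted, as in [DFV], the proof consists of Sections 3–5. No result of [DFV] is used.

The individual tools have known sources. Step 1 of Lemma 1 follows Balogh and Kristály [BK], as localized by Nobili and Violo [NV]. The link between growth of parallel sets and the Pólya–Szegő inequality is known in $\mathbb R^N$; see [BGGK]. Chains of balls are standard [HK]. Formula (8) is the IMS localization formula [CFKS], and quadratic partitions of unity were used for nodal counts in [L, FH2]. Approaching Weyl's law through the resolvent goes back to Carleman.

## 2. Standard facts

We may assume $K<0$. The space $X$ is proper and geodesic, and $m$ has full support. For a Borel set $A$, define its neighbourhoods and its *volume radius* by
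$$A^h=\{y:d(y,A)<h\},\qquad \operatorname{vr}(A)=(m(A)/\omega_N)^{1/N}.$$

**Volume.** The number $N$ is an integer. The density $\lim_{r\to0}m(B_r(x))/(\omega_Nr^N)$ equals $1$ almost everywhere. It is lower semicontinuous, hence at most $1$ everywhere [DG, Theorem 1.12 and Lemma 2.2]. Call $x$ *regular* if its density is $1$.

The Bishop–Gromov inequality [S2, Theorem 2.3] then gives $m(B_r(x))\le v(r)$, where the model volume satisfies $v(r)\sim\omega_Nr^N$ as $r\to0$. It also gives $m(B_r(x))\ge c_0r^N$ for $r\le1$ and $x$ in a fixed bounded set, with $c_0>0$. By Cauchy–Schwarz and Fubini,
$$T_rg(x):=\int_{B_r(x)}g\,dm\qquad\text{satisfies}\qquad\|T_rg\|\le v(r)\|g\|.\tag{1}$$

**Brunn–Minkowski** [S2, Proposition 2.1]. Let $A,B$ be nonempty open sets with $d(y,z)<\Theta$ for all $y\in A$ and $z\in B$. For $0<t<1$, the $t$-intermediate points of geodesics from $A$ to $B$ lie in $A^{t\Theta}$. Hence, with $\kappa=\sqrt{-K/(N-1)}$,
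$$\operatorname{vr}(A^{t\Theta})\ge\tau_{1-t}\operatorname{vr}(A)+\tau_t\operatorname{vr}(B),\qquad \tau_t=t\Big(\frac{\sinh(t\kappa\Theta)}{t\sinh(\kappa\Theta)}\Big)^{1-1/N}.$$
Since $e^{-s}\sinh(s)/s$ decreases, $\tau_t\ge te^{-(1-t)\kappa\Theta}\ge t-t(1-t)\kappa\Theta$. Therefore
$$\operatorname{vr}(A^{t\Theta})\ge\operatorname{vr}(A)-t(1+\kappa\Theta)\operatorname{vr}(A)+t(1-\kappa\Theta)\operatorname{vr}(B).\tag{2}$$

**Poincaré** [R, Theorem 1.1]. Let $B$ be a ball of radius $r\le1$, and let $f$ be of class $W^{1,2}$ near $\overline{2B}$. With $f_B$ denoting the mean of $f$ on $B$,
$$\int_B|f-f_B|\,dm\le C(K,N)\,r\int_{2B}|\nabla f|\,dm.\tag{3}$$

**Sobolev calculus** [GP]. By definition, the energy of $f\in W^{1,2}(X)$ is the least limit of $\|\operatorname{lip}f_n\|^2$ over locally Lipschitz $f_n\to f$ in $L^2$. Here
$$\operatorname{lip}f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}.$$
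The space $W^{1,2}(\Omega)$ consists of the locally Sobolev functions on $\Omega$ with $f,|\nabla f|\in L^2(\Omega)$. Its subspace $W_0^{1,2}(\Omega)$ is the closure of $\mathrm{Lip}_c(\Omega)$, and contains every element with compact support in $\Omega$. Both are Hilbert spaces, so each contains the $L^2$ limits of its bounded sequences. We use the chain rule, the Leibniz rule and locality of gradients.

Two interior facts are needed just to make sense of the theorem. Bounded sequences in $W^{1,2}(\Omega)$ are precompact in $L^2_{\rm loc}(\Omega)$ [HK, Section 8]. Eigenfunctions are continuous in $\Omega$, because $e^{-\lambda t}u$ is a local weak solution of the heat equation and such solutions are Hölder continuous [S1].

## 3. A sharp bound near regular points

For $f\in L^2(X)$, let $f^*\ge0$ be the radial function on $\mathbb R^N$ defined by
$$\{f^*>t\}=\{z:|z|<\operatorname{vr}(\{|f|>t\})\}\qquad(t>0).$$
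The layer-cake formula and $m(A\cap B)\le\min(m(A),m(B))$ give
$$\|f^*\|=\|f\|,\qquad\int|fg|\,dm\le\int f^*g^*\,dz,\qquad\text{and hence}\qquad\|f^*-g^*\|\le\|f-g\|.\tag{4}$$

**Lemma 1.** *Let $x$ be regular and $0<a<1$. For all sufficiently small $\rho>0$, every $f\in W^{1,2}(X)$ with compact support in $B_\rho(x)$ satisfies*
$$f^*\in W^{1,2}(\mathbb R^N),\qquad a^2\|\nabla f^*\|^2\le\mathcal E(f).$$
*If moreover $f\ne0$ and $\mathcal E(f)\le\Lambda\|f\|^2$ with $\Lambda>0$, then*
$$m(\{f\ne0\})\ge\omega_N(aj)^N\Lambda^{-N/2}.\tag{5}$$

*Proof. Step 1: sets.* Define $\varepsilon\in(0,\frac13)$ by $a=(1-3\varepsilon)/(1+\varepsilon)$. Choose $R$ so small that $\operatorname{vr}(B_R(x))\ge(1-\varepsilon)R$ and that $\Theta=(1+\varepsilon)R$ satisfies $\kappa\Theta\le\varepsilon$. Take any $\rho\le\varepsilon R$ with $\operatorname{vr}(B_\rho(x))\le\varepsilon R$.

Let $A\subset B_\rho(x)$ be nonempty and open, and let $h=t\Theta$ with $0<t<1$. By (2) with $B=B_R(x)$,
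$$\operatorname{vr}(A^h)\ge\operatorname{vr}(A)+tR\big[(1-\varepsilon)^2-\varepsilon(1+\varepsilon)\big]=\operatorname{vr}(A)+ah.$$

*Step 2: Lipschitz functions.* Let $f\ge0$ be $L$-Lipschitz with compact support in $B_\rho(x)$. For $0<h<\Theta$ put $f_h(y)=\sup_{B_h(y)}f$. Write $f^*(z)=F(|z|)$ and $(f_h)^*(z)=F_h(|z|)$.

Since $\{f_h>t\}=\{f>t\}^h$, Step 1 gives $F_h(s+ah)\ge F(s)$ for $s\ge0$. Since $f_h\le f+Lh$, we also have $F_h\le F+Lh$. Thus
$$0\le F(s-ah)-F(s)\le F_h(s)-F(s)\le Lh\qquad(s\ge ah).$$
In particular $F$ is Lipschitz. Divide by $h$ and use Fatou's lemma and (4):
$$a\|\nabla f^*\|\le\liminf_{h\to0}\frac{\|(f_h)^*-f^*\|}h\le\limsup_{h\to0}\frac{\|f_h-f\|}h\le\|\operatorname{lip}f\|.$$
The last step is the reverse Fatou lemma. It applies because the functions $(f_h-f)/h$ take values in $[0,L]$, vanish outside a fixed bounded set, and have pointwise upper limit at most $\operatorname{lip}f$.

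*Step 3: approximation.* For general $f$, take locally Lipschitz $f_n\to f$ in $L^2$ with $\|\operatorname{lip}f_n\|^2\to\mathcal E(f)$. Take $\eta\in\mathrm{Lip}_c(B_\rho(x))$ with $0\le\eta\le1$ and $\eta=1$ near the support of $f$. Then $g_n=\eta|f_n|\to|f|$ in $L^2$, and
$$\operatorname{lip}g_n\le\operatorname{lip}f_n+|f_n|\operatorname{lip}\eta.$$
The last term tends to $0$ in $L^2$. By (4), $g_n^*\to f^*$ in $L^2$. Step 2 and lower semicontinuity give the first assertion.

Finally, $f^*$ vanishes outside the Euclidean ball of radius $r=\operatorname{vr}(\{f\ne0\})$. Hence
$$j^2r^{-2}\|f\|^2\le\|\nabla f^*\|^2\le a^{-2}\Lambda\|f\|^2,$$
which is (5). ∎

## 4. A rough bound everywhere

In the Dirichlet case put $c=\ell=1$.

**Lemma 2.** *There is $C>0$ such that for all $f\in V$, all Borel sets $S\subset\Omega$ and $0<t\le\ell$,*
$$\|f1_S\|\le Ct^{-N/2}m(S)^{1/2}\|f\|+Ct\,\mathcal E(f)^{1/2}.\tag{6}$$
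*Consequently there are $b,\Lambda_0>0$ such that, if $0\ne f\in V$ and $\mathcal E(f)\le\Lambda\|f\|^2$ with $\Lambda\ge\Lambda_0$, then*
$$m(\{f\ne0\})\ge b\Lambda^{-N/2}.\tag{7}$$

*Proof.* Extend $f$ and $g=|\nabla f|$ by zero. Since $m$ is locally doubling, almost every $x\in\Omega$ is a Lebesgue point of $f$. Fix such an $x$. In the Neumann case let $\alpha$ be the curve given by (C). In the Dirichlet case $f\in W^{1,2}(X)$, and we take $\alpha\equiv x$.

Put $t_i=(1-c/5)^it$ and $B_i=B_{ct_i/5}(\alpha(t_i))$ for $i\ge0$. Then
$$B_{i+1}\subset2B_i,\qquad5B_i\subset B_{2t_i}(x),\qquad f\in W^{1,2}(5B_i).$$
Inequality (3) on $2B_i$ and the lower volume bound give
$$|f_{B_{i+1}}-f_{B_i}|\le Ct_i^{1-N}\,T_{2t_i}g(x).$$
The volumes of $B_i$ and $B_{2t_i}(x)$ are comparable, so $f_{B_i}\to f(x)$. Also $|f_{B_0}|\le Ct^{-N/2}\|f\|$ by Cauchy–Schwarz. Therefore
$$|f(x)|\le Ct^{-N/2}\|f\|+C\sum_{i\ge0}t_i^{1-N}\,T_{2t_i}g(x).$$
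Take the $L^2(S)$ norm and use (1) and $\sum t_i=5t/c$. This proves (6).

For (7), take $S=\{f\ne0\}$ and $t=1/(2C\sqrt\Lambda)$, which is at most $\ell$ for large $\Lambda$. The last term of (6) is then at most $\|f\|/2$. So (7) holds with $b=(2C)^{-N-2}$. ∎

Discreteness of the spectrum follows. Apply (6) with $S=\Omega\setminus Z$, choosing first $t$ small and then a large compact set $Z\subset\Omega$. This makes $\|f1_{\Omega\setminus Z}\|$ uniformly small on the unit ball of $V$. Together with interior precompactness, it shows that $V\hookrightarrow L^2(\Omega)$ is compact. In particular $\lambda_k\to\infty$.

## 5. Counting nodal domains

**Lemma 3.** *Let $D$ be a nodal domain of an eigenfunction $u$ with eigenvalue $\lambda$. Then $w=u1_D$ is a nonzero element of $V$, and $\mathcal E(w)=\lambda\|w\|^2$.*

*Proof.* This is the usual truncation argument; compare [FH1, Section 2]. The set $D$ is open, so $w\neq0$, and $u=0$ on $\Omega\cap\partial D$. We may assume $u>0$ on $D$.

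For $\delta>0$, every point of $\Omega$ has a neighbourhood on which $(u-\delta)^+1_D$ coincides with $(u-\delta)^+$ or with $0$. So this function lies in $W^{1,2}(\Omega)$, with gradient bounded by $|\nabla u|$. Letting $\delta\to0$ gives $w\in W^{1,2}(\Omega)$.

In the Dirichlet case take $\varphi_n\in\mathrm{Lip}_c(\Omega)$ converging to $u$ in $V$. The functions $\min(w,\varphi_n^+)$ have compact support in $\Omega$, are bounded in $W^{1,2}$, and converge to $w$ in $L^2$. So $w\in V$ in this case too.

Finally, test the eigenvalue equation with $w$. By locality, $\nabla u\cdot\nabla w=|\nabla w|^2$ almost everywhere, and $uw=w^2$. ∎

**Proof of the theorem.** Fix $a\in(0,1)$ and a nonempty compact set $Z\subset\Omega$ of regular points. Cover $Z$ by balls $B_{\rho_i/2}(x_i)$, $1\le i\le n$, such that $B_{\rho_i}(x_i)\subset\Omega$ and Lemma 1 holds on $B_{\rho_i}(x_i)$. Put
$$\psi_0=d(\cdot,Z),\qquad\psi_i=\big(\rho_i/2-d(\cdot,x_i)\big)^+\quad(1\le i\le n).$$
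These functions have no common zero. Hence
$$\chi_i=\psi_i\big/(\psi_0^2+\dots+\psi_n^2)^{1/2}\qquad(0\le i\le n)$$
are Lipschitz on the compact set $\overline\Omega$, and $\sum\chi_i^2=1$. Let $H$ be a constant bounding $\sum|\nabla\chi_i|^2$ on $\Omega$.

Let $u$ be an eigenfunction with eigenvalue $\lambda_k\ge\Lambda_0$, and put $\Lambda=\lambda_k+H$. Let $D$ be a nodal domain of $u$, and put $w=u1_D$. Expand $|\nabla(\chi_iw)|^2$ by the Leibniz rule and sum over $i$. The cross terms cancel because $\sum\chi_i\nabla\chi_i=0$. With Lemma 3 we obtain
$$\sum_i\mathcal E(\chi_iw)=\mathcal E(w)+\int w^2\sum_i|\nabla\chi_i|^2\,dm\le\Lambda\|w\|^2=\Lambda\sum_i\|\chi_iw\|^2.\tag{8}$$

So some nonzero piece $\chi_iw$ satisfies $\mathcal E(\chi_iw)\le\Lambda\|\chi_iw\|^2$. If $i\ge1$, apply (5). If $i=0$, apply (7), noting that $\chi_0w$ vanishes outside $D\setminus Z$. Thus **every nodal domain satisfies**
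$$m(D)\ge\omega_N(aj)^N\Lambda^{-N/2}\qquad\text{or}\qquad m(D\setminus Z)\ge b\Lambda^{-N/2}.$$
The nodal domains are disjoint, so
$$M(k)\le(\lambda_k+H)^{N/2}\left(\frac{m(\Omega)}{\omega_N(aj)^N}+\frac{m(\Omega\setminus Z)}b\right).$$

Now use the one-sided Weyl bound, proved in Section 6:
$$\limsup_{k\to\infty}\frac{\lambda_k^{N/2}}k\le\frac{(2\pi)^N}{\omega_N\,m(\Omega)}.\tag{W}$$
It gives
$$\limsup_{k\to\infty}\frac{M(k)}k\le\frac{\gamma_N}{a^N}+\frac{(2\pi)^N}{\omega_Nb}\cdot\frac{m(\Omega\setminus Z)}{m(\Omega)}.$$
The constant $b$ depends on neither $a$ nor $Z$. Almost every point is regular, so inner regularity of $m$ lets us make $m(\Omega\setminus Z)$ arbitrarily small. Letting $a\to1$ finishes the proof. ∎

## 6. The Weyl bound

In [DFV], (W) is taken from the Weyl law of [AHT, ZZ], together with the fact that Neumann eigenvalues do not exceed Dirichlet ones. That law rests on convergence of heat kernels under measured Gromov–Hausdorff convergence. Here is a direct proof of (W) for both boundary conditions.

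Let $(u_i)$ be an orthonormal eigenbasis, extended by zero. For $x\in\Omega$ and $h>0$, define a measure on $[0,\infty)$ by
$$\sigma_{x,h}=h^{-N}\sum_i\big(T_hu_i(x)\big)^2\,\delta_{h^2\lambda_i}.$$
By Bessel's inequality its mass is at most $h^{-N}v(h)$, which stays bounded as $h\to0$.

Its Euclidean counterpart $\sigma$ is the image of $(2\pi)^{-N}|\widehat{1_{\mathbb B}}(\xi)|^2\,d\xi$ under $\xi\mapsto|\xi|^2$, where $\widehat{1_{\mathbb B}}(\xi)=\int_{\mathbb B}e^{-iz\cdot\xi}\,dz$. Since $\widehat{1_{\mathbb B}}(0)=\omega_N$,
$$\sigma([0,s^2))\sim(2\pi)^{-N}\omega_N^3s^N\qquad(s\to0).\tag{9}$$

**Claim.** *If $x\in\Omega$ is regular, then $\sigma_{x,h}\to\sigma$ vaguely on $[0,\infty)$ as $h\to0$.*

*Proof.* Fix $p>0$. Cauchy–Schwarz, in the eigenbasis and in Fourier variables respectively, gives
$$G_h:=\int\frac{d\sigma_{x,h}(y)}{y+p}=\sup_{0\ne f\in V}\frac{h^{-N}(T_hf(x))^2}{h^2\mathcal E(f)+p\|f\|^2},$$
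$$G:=\int\frac{d\sigma(y)}{y+p}=\sup_{0\ne\Phi\in W^{1,2}(\mathbb R^N)}\frac{(\int_{\mathbb B}\Phi\,dz)^2}{\|\nabla\Phi\|^2+p\|\Phi\|^2}.$$
The masses are bounded, and a finite measure on $[0,\infty)$ is determined by its Stieltjes transform. So it suffices to show $G_h\to G$ for every $p>0$.

*Lower bound.* The Euclidean maximizer $(p-\Delta)^{-1}1_{\mathbb B}$ is radial. Hence $G$ is also the supremum over smooth, compactly supported radial functions $\Phi(z)=\varphi(|z|)$.

Test $G_h$ with $f=\varphi(d(x,\cdot)/h)$. This function lies in $V$ for small $h$, and $h|\nabla f|\le|\varphi'|(d(x,\cdot)/h)$. By regularity, $h^{-N}m(B_{sh}(x))\to\omega_Ns^N$ for every $s>0$. Therefore
$$h^{-N}\int\psi(d(x,\cdot)/h)\,dm\to\int\psi(|z|)\,dz$$
for $\psi=\varphi1_{[0,1)}$, $\varphi^2$ and $(\varphi')^2$. Thus $\liminf G_h\ge G$.

*Upper bound.* Fix $a\in(0,1)$ and a ball $B_\rho(x)\subset\Omega$ as in Lemma 1. Take $\eta\in\mathrm{Lip}_c(B_\rho(x))$ with $0\le\eta\le1$ and $\eta=1$ near $x$. By the Leibniz rule and Young's inequality, there is $H'$ such that
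$$\mathcal E(\eta f)\le a^{-2}\mathcal E(f)+H'\|f\|^2\qquad\text{for all }f\in V.$$
Put $\Phi=(\eta f)^*$ and $r=\operatorname{vr}(B_h(x))$, so that $r/h\to1$. For small $h$, apply in turn (4), the formula for $G$ rescaled by $r$, and Lemma 1:
$$\begin{aligned}(T_hf(x))^2&\le\Big(\int_{r\mathbb B}\Phi\,dz\Big)^2\le r^NG\,\big(r^2\|\nabla\Phi\|^2+p\|\Phi\|^2\big)\\&\le(a^{-4}+o(1))\,h^NG\,\big(h^2\mathcal E(f)+p\|f\|^2\big).\end{aligned}$$
The $o(1)$ is independent of $f$. Hence $\limsup G_h\le a^{-4}G$, and we let $a\to1$. ∎

**Proof of (W).** Fix $s>0$ and take $h=s\lambda_k^{-1/2}$, with $k\to\infty$. Fewer than $k$ indices $i$ satisfy $h^2\lambda_i<s^2$. So (1) gives
$$\int_\Omega\sigma_{x,h}([0,s^2))\,dm(x)\le k\,h^{-N}v(h)^2=(1+o(1))\,\omega_N^2s^N\,\frac k{\lambda_k^{N/2}}.$$
The interval $[0,s^2)$ is open in $[0,\infty)$. The claim and Fatou's lemma therefore give
$$\liminf_{k\to\infty}\frac k{\lambda_k^{N/2}}\ge m(\Omega)\,\frac{\sigma([0,s^2))}{\omega_N^2s^N}.$$
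By (9), the right side tends to $(2\pi)^{-N}\omega_Nm(\Omega)$ as $s\to0$. This is (W). ∎
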